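# The F-KPP front with dormancy to order 1/t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath, Hammer, Jacobi and Nie found the linear speed of the F-KPP equation with dormancy and of the rightmost particle of on/off branching Brownian motion. We locate the front up to an error O(1/t). The expansion contains Bramson's logarithm, the Ebert–van Saarloos term and an explicit (log t)/t term. In this frame the solution converges to the critical wave at rate 1/t, and this rate is optimal. We deduce the limit laws of the maximum and of the extremal process. The results hold for any finite irreducible system of switching types with arbitrary, possibly vanishing, diffusion coefficients, provided one type diffuses.

## 1. Introduction

### 1.1 The model

Let $I$ be a finite set and $Q=(q_{jl})$ an irreducible Markov generator on $I$. Let $a_j\ge0$, not all zero. We study $[0,1]^I$-valued mild solutions of

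$$\partial_tu_j=\tfrac{a_j}2\partial_x^2u_j+(Qu)_j+f_j(u_j),\qquad j\in I.\tag{1}$$

Each $f_j\in C^1[0,1]$ is concave with $f_j(0)=f_j(1)=0$, and not all $f_j$ vanish identically. Put $r_j=f_j'(0)$. We assume that $r_j-f_j'(u)\le Cu^\delta$ for some $\delta\in(0,1]$. The system obeys the comparison principle.

The main example is multitype branching Brownian motion (BBM). A particle of type $j$ diffuses with variance $a_j$ and changes type according to $Q$. At rate $\kappa_j$ it splits into $N_j\ge2$ particles of its own type, where $\mathbb EN_j^{1+\delta}<\infty$. Then $f_j(u)=\kappa_j(1-u-\mathbb E(1-u)^{N_j})$. Let $X_k(t)$ and $J_k(t)$ be the positions and types of the particles, and let $\mathbb P_j$ be the law started from one particle of type $j$ at $0$. McKean's representation is

$$1-u_j(t,x)=\mathbb E_j\prod_k\bigl(1-u_{J_k(t)}(0,x-X_k(t))\bigr).\tag{2}$$

The on/off models of [BHJN] have $I=\{\mathbf a,\mathbf d\}$ and $\kappa_{\mathbf d}=0$. The seed bank model has $(a_{\mathbf a},a_{\mathbf d})=(1,0)$, and the spore model has $(a_{\mathbf a},a_{\mathbf d})=(0,1)$. Our $u$ is the frequency of the advantageous allele.

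Let $\Lambda(\vartheta)$ be the Perron eigenvalue of $Q+\operatorname{diag}(a_j\vartheta^2/2+r_j)$. As a function of $\vartheta^2$ it is convex with positive derivative, and $\Lambda(0)>0$. Hence $\Lambda''>0$, and $\Lambda(\vartheta)/\vartheta$ has a unique minimiser $\theta>0$. Put

$$v=\Lambda(\theta)/\theta=\Lambda'(\theta),\qquad \sigma^2=\Lambda''(\theta).$$

In the notation of [BHJN], $v=\lambda^*$ and $\theta=-\mu^*$.

### 1.2 Previous results

Write $R_t=\max_kX_k(t)$.

* For the on/off models, [BHJN] proves that $R_t/t\to v$ almost surely and that solutions with Heaviside data spread at speed $v$. It also constructs travelling waves of every speed above $v$. Convergence to a critical wave and all corrections to $vt$ are left open.
* Liang, Ren, Shi and Yang [LRSY] prove convergence of the derivative martingale and existence and uniqueness of the critical wave, under an $L\log^2L$ condition. These are the strongest results I know for the on/off models. They list the finer behaviour of the extremal particle and the extremal process among their open questions.
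* Hou, Ren and Song [HRS] prove convergence to the wave and convergence of the extremal process when all types perform the *same* Brownian motion. This excludes both on/off models.
* Avery [A] obtains the logarithmic delay for parabolic systems under spectral hypotheses, for certain open classes of initial data.

For one type, the logarithmic delay is due to Bramson [B], the form of the limit law to Lalley and Sellke [LS], and the extremal process to [ABBS, ABK]. A universal $t^{-1/2}$ correction was predicted by Ebert and van Saarloos [EvS] and proved by Nolen, Roquejoffre and Ryzhik [NRR]. A universal $(\log t)/t$ correction was predicted by Berestycki, Brunet and Derrida [BBD1, BBD2] and proved by Graham [G], who also finds the profile at order $1/t$. Both [NRR] and [G] treat $u_t=u_{xx}+u-u^2$, with data equal to a step function outside a compact set.

### 1.3 New results

Define

$$m(t)=vt-\frac3{2\theta}\log t-\frac{3\sqrt{2\pi}}{\theta^2\sigma\sqrt t}+\frac{45-54\log2+3\theta\Lambda'''(\theta)/\sigma^2}{4\theta^3\sigma^2}\,\frac{\log t}t .$$

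Call a Borel function $u_0:\mathbb R\to[0,1]^I$ *admissible* if it is not almost everywhere zero and

$$\sup_xe^{\theta x}|u_0(x)|+\int_0^\infty x^3e^{\theta x}|u_0(x)|\,dx<\infty .$$

**Theorem 1.** System (1) has a nonincreasing travelling wave $\Phi(x-vt)$ with $\Phi(-\infty)=1$ and $\Phi_j(y)\sim h_j\theta ye^{-\theta y}$ as $y\to\infty$, where $h_j>0$, such that the following holds.

(a) For each admissible $u_0$ there are $x_\infty\in\mathbb R$ and $C$ such that, for all large $t$ and all $y\in\mathbb R$,

$$|u(t,m(t)+x_\infty+y)-\Phi(y)|\le\frac Ct\,(1+y_+)^3e^{-\theta y}.$$

(b) If also $u_0=1$ on a left half-line, there are $c,C>0$ such that, for each $j$ and all large $t$,

$$\frac ct\le\inf_{s\in\mathbb R}\|u_j(t,s+\cdot)-\Phi_j\|_\infty\le\|u_j(t,m(t)+x_\infty+\cdot)-\Phi_j\|_\infty\le\frac Ct .$$

**Theorem 2.** For the multitype BBM above, the sum

$$Z_t=\sum_kh_{J_k(t)}\,\theta(vt-X_k(t))\,e^{-\theta(vt-X_k(t))}$$

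converges in probability to some $Z\in(0,\infty)$, and there is $C_*>0$ such that the following holds.

(a) We have
$$\sup_x\bigl|\mathbb P_j(R_t-m(t)\le x)-\mathbb E_j\exp(-C_*Ze^{-\theta x})\bigr|=O(1/t),$$
and no other deterministic centring gives $o(1/t)$.

(b) With $(\mathcal F_s)$ the natural filtration, almost surely
$$\lim_{s\to\infty}\lim_{t\to\infty}\mathbb P_j(R_t-m(t)\le x\mid\mathcal F_s)=\exp(-C_*Ze^{-\theta x}).$$

(c) The point process $\mathcal E_t=\sum_k\delta_{(X_k(t)-m(t),\,J_k(t))}$ converges in law for the vague topology. The positions in the limit form a decorated Poisson point process with intensity proportional to $e^{-\theta x}dx$, shifted by an independent copy of $\theta^{-1}\log Z$.

For example, in the spore model with all parameters equal to $1$, the median of $R_t$ is

$$\frac t{\sqrt2}-\frac3{2\sqrt2}\log t+\text{const}-\frac{3\sqrt{2\pi}}{2\sqrt t}+\frac{99-108\log2}{16\sqrt2}\,\frac{\log t}t+O(1/t).$$

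The previously known error term after $t/\sqrt2$ was $o(t)$.

For branching nonlinearities, the existence of $\Phi$ and $Z$ is due to [LRSY]. We include short constructions because we need the precise tail of $\Phi$. The assertions (a)–(c) of the theorems are, to my knowledge, new for both on/off models. The two vanishing corrections appear to be new even for systems with equal diffusion coefficients. The third-moment condition on $u_0$ is the one found in [BBD1] for a free boundary model. Our offspring condition is stronger than $L\log^2L$, and we do not treat that borderline case.

### 1.4 Method

As in [NRR, G], we glue the wave to a solution of the linearised equation. Here that solution is an explicit contour integral, whose logarithmic singularities are suggested by the analysis in [BBD1].

The usual estimates for the Dirichlet heat equation are not available for degenerate systems. Instead we control the error through its odd part on the whole line. Odd solutions were used for a related purpose on the lattice in [BFRZ]. Alternating this estimate with a Feynman–Kac estimate near the front gains a factor $t^{-1/5}$ at each step, until the optimal rate is reached.

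## 2. The linear problem

Rescaling $x\mapsto\theta x$ and $t\mapsto\theta^2\sigma^2t$, we assume in Sections 2–5 that $\theta=\sigma=1$. Undoing the scaling changes $m$ by a constant plus $O(1/t)$. This is harmless, by the bound on $\Phi'$ in Lemma 4. Thus $m(t)=vt+\gamma(t)$, where

$$\gamma(t)=-\tfrac32\log t-3\sqrt{2\pi}\,t^{-1/2}+\beta\,\frac{\log t}t,\qquad\beta=\frac{45-54\log2+3\Lambda'''(1)}4 .$$

Operations on column vectors are componentwise, and scalars are identified with constant vectors. Positive constants $C,c$ and a small exponent $\eta\in(0,\delta)$ may change from line to line.

Let $g_j(u)=r_ju-f_j(u)$. Extend it to a convex $C^1$ function on $\mathbb R$ that is zero for $u\le0$ and affine for $u\ge1$. Then $0\le g_j'(u)\le C\min(1,|u|^\delta)$.

Let $h>0$ be a right eigenvector for $\Lambda(1)$. Put $z=x-vt$ and $u=he^{-z}w$. Then (1) becomes

$$\partial_tw=\mathcal Lw-\mathcal N(z,w),\qquad\mathcal N(z,w)=e^zg(he^{-z}w)/h,\tag{3}$$

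where

$$(\mathcal Lw)_j=\tfrac{a_j}2w_j''+(v-a_j)w_j'+\sum_{l\ne j}q_{jl}\frac{h_l}{h_j}(w_l-w_j).$$

The operator $\mathcal L$ generates a Markov process $(Y,J)$ on $\mathbb R\times I$, with $Y$ continuous. We write $\mathbf P$ for its law and $P_t$ for its semigroup.

Define the matrix $L(\varepsilon)$ by $\mathcal L(e^{-\varepsilon z}b)=e^{-\varepsilon z}L(\varepsilon)b$. For small complex $\varepsilon$, its leading eigenvalue is simple and equals

$$\omega(\varepsilon)=\Lambda(1+\varepsilon)-v(1+\varepsilon)=\tfrac12\varepsilon^2+\omega_3\varepsilon^3+\omega_4\varepsilon^4+\cdots,\qquad\omega_3=\Lambda'''(1)/6 .$$

Choose analytic right and left eigenvectors $b(\varepsilon)$ and $\nu(\varepsilon)$, positive for real $\varepsilon$, with $b(0)=1$ and $\nu(\varepsilon)b(\varepsilon)=1$. Write $\ell=-b'(0)$, $\nu=\nu(0)$ and $\nu'=\nu'(0)$. Differentiating in $\varepsilon$ gives

$$\mathcal L(z+\ell)=0,\qquad\mathcal L\bigl(z^2+2\ell z+b''(0)\bigr)=1.\tag{4}$$

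For $F:\mathbb R\to\mathbb R^I$, let $\hat F(\xi)=\int e^{i\xi z}F(z)\,dz$ and

$$\|F\|_*=\|F\|_\infty+\int(1+|z|)^3|F|\,dz,\qquad M_0[F]=\int\nu F\,dz,\qquad M_1[F]=\int(z\nu+\nu')F\,dz .$$

We have $\widehat{P_tF}=e^{tL(i\xi)}\hat F$. Since $\omega(0)=\omega'(0)=0$, the semigroup preserves $M_0$ and $M_1$.

Fix a small $\xi_0>0$ such that $\operatorname{Re}\omega(i\xi)\le-\xi^2/4$ for $|\xi|\le\xi_0$. On this interval put

$$\Theta_t(\xi)=e^{t\omega(i\xi)}b(i\xi),\qquad\phi_F(\xi)=\nu(i\xi)\hat F(\xi).$$

**Lemma 1.** The matrix $L(i\xi)$ is invertible for every real $\xi\ne0$. Uniformly in $z$ and $t\ge0$,

$$P_tF(z)=\frac1{2\pi}\int_{-\xi_0}^{\xi_0}e^{-i\xi z}\Theta_t(\xi)\phi_F(\xi)\,d\xi+O\bigl(e^{-ct}(\|F\|_1+\|F\|_\infty)\bigr).$$

In particular, $\|P_tF\|_\infty\le Ct^{-1/2}\|F\|_1+Ce^{-ct}\|F\|_\infty$.

*Proof.* Given the path of $J$, the increment $Y_t-Y_0$ is Gaussian with variance $\Sigma_t=\int_0^ta_{J_s}ds$. By irreducibility, $\mathbf Ee^{-p\Sigma_t}$ decays exponentially for each $p>0$. Hence $e^{tL(i\xi)}\to0$ for $\xi\neq0$, which gives invertibility. It also follows that $\mathbf P(\Sigma_t<1)\le Ce^{-ct}$.

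Split $P_t=P_t'+P_t''$ according to whether $\Sigma_t<1$ or $\Sigma_t\ge1$. Both the $L^\infty$ operator norm and the Fourier multiplier of $P_t'$ are $O(e^{-ct})$. For $|\xi|>\xi_0$, the multiplier of $P_t''$ is bounded by

$$Ce^{-\xi^2/4}\,\mathbf Ee^{-\xi_0^2\Sigma_t/4}\le Ce^{-\xi^2/4-ct}.$$

For $|\xi|\le\xi_0$ it equals $\Theta_t(\xi)\nu(i\xi)+O(e^{-ct})$, by the spectral gap of $L(0)$. Fourier inversion for the continuous function $P_t''F$ finishes the proof. ∎

**Lemma 2 (odd part).** Let $t_0\ge2$ and $q\in\mathbb R\setminus\{2\}$. Suppose that

$$E(t)=P_{t-t_0}E(t_0)+\int_{t_0}^tP_{t-s}G(s)\,ds,\qquad\|E(t_0)\|_*<\infty,\qquad\|G(s)\|_*\le Cs^{-q},$$

and that $M_0[E(t)]$ and $M_1[E(t)]$ tend to $0$. Then for $t\ge2t_0$ and $z\ge0$,

$$|E(t,z)-E(t,-z)|\le Ct^{-q}\log t+Cz\,(t^{-q-1/2}+t^{-5/2}).$$

*Proof.* Put

$$\mathcal I_t[\phi]=\frac1{\pi i}\int_{-\xi_0}^{\xi_0}\sin(\xi z)\,\Theta_t(\xi)\phi(\xi)\,d\xi .$$

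By Lemma 1,

$$E(t,z)-E(t,-z)=\mathcal I_{t-t_0}[\phi_{E(t_0)}]+\int_{t_0}^t\mathcal I_{t-s}[\phi_{G(s)}]\,ds+O(t^{-q}).\tag{5}$$

Say that $\phi$ has *size* $(A,n)$ if $|\phi(\xi)|\le A|\xi|^n$ and $|\phi(\xi)-\phi(-\xi)|\le A|\xi|^{n+1}$. We have $|\Theta_t(\xi)|\le Ce^{-t\xi^2/4}$ and

$$|\Theta_t(\xi)-\Theta_t(-\xi)|\le C(|\xi|+t|\xi|^3)e^{-t\xi^2/4}\le C|\xi|e^{-t\xi^2/8}.$$

Only the odd part of $\Theta_t\phi$ contributes to $\mathcal I_t[\phi]$. So for $\phi$ of size $(A,n)$,

$$|\mathcal I_t[\phi]|\le CA\min\bigl\{(1+t)^{-(n+2)/2},\;z(1+t)^{-(n+3)/2}\bigr\}.\tag{6}$$

The function $\phi_F$ has $C^3$ norm at most $C\|F\|_*$, so it has size $(C\|F\|_*,0)$. By (6), the range $s\in[t/2,t]$ contributes at most $Ct^{-q}\log t$ to (5).

Let $\bar\phi_F=M_0[F]+i\xi M_1[F]$ be the first-order Taylor polynomial of $\phi_F$. Both $\phi_F-\bar\phi_F$ and $\omega(i\xi)\bar\phi_F$ have size $(C\|F\|_*,2)$. Since $\partial_t\mathcal I_t[\phi]=\mathcal I_t[\omega(i\xi)\phi]$, (6) gives

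$$|\mathcal I_{t-s}[\phi_F]-\mathcal I_t[\bar\phi_F]|\le C(1+s)\,z\,t^{-5/2}\|F\|_*\qquad(0\le s\le t/2).$$

As $P_t$ preserves $M_0$ and $M_1$, the initial term and the range $s\le t/2$ in (5) therefore sum to

$$\mathcal I_t[\bar\phi_{E(t/2)}]+O\bigl(zt^{-5/2}(1+t^{2-q})\bigr).$$

Finally, $|M_n[E(t)]|\le Ct^{1-q}$ for $n=0,1$. For $q\le1$ this follows from boundedness. For $q>1$ it follows from $M_n[E(t)]=-\int_t^\infty M_n[G(s)]\,ds$. So (6) gives $|\mathcal I_t[\bar\phi_{E(t/2)}]|\le Czt^{-q-1/2}$. ∎

Now kill $(Y,J)$ at rate $\frac12r_{J}\mathbf 1_{\{Y\le0\}}$. Let $T_\dagger$ be the killing time, and let $T_H$ be the hitting time of level $H$ by $Y$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

**Lemma 3.** Uniformly in $H\ge1$, $y\le H$, $j\in I$ and $t\ge0$,

$$\mathbf P_{y,j}(T_H<T_\dagger)\le C\frac{1+y_+}H,\qquad\mathbf P_{y,j}(T_H\wedge T_\dagger>t)\le Ce^{-ct/H^2},\qquad\mathbf E_{y,j}\int_0^{T_\dagger}e^{-\eta|Y_s|}ds\le C.$$

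*Proof.* From any state with $Y\le1$, the probability of being killed within unit time is at least some $p_0>0$. Indeed, the process can visit a diffusing type, move far enough to the left, and then stay in a type with $r_j>0$. Hence

$$\mathbf E\int_0^{T_\dagger}\mathbf 1_{\{Y_s\le1\}}ds\le p_0^{-1}\int_0^\infty\mathbf P(s<T_\dagger\le s+1)\,ds\le p_0^{-1}.\tag{7}$$

Let $T=T_H\wedge T_\dagger\wedge t$. For smooth $\phi$, Dynkin's formula and (7) give

$$\mathbf E(\chi\phi)(Y_T,J_T)=(\chi\phi)(y,j)+\mathbf E\int_0^T\mathbf 1_{\{Y_s>1\}}\mathcal L\phi(Y_s,J_s)\,ds+O(1),$$

where the $O(1)$ does not depend on $H$, $y$ or $t$.

Taking $\phi=y+\ell$ gives the first bound, by (4). Taking the quadratic in (4) gives $\mathbf E(T_H\wedge T_\dagger)\le CH^2$ for all starting points, and the second bound follows from the Markov property. For the third, take $\phi=e^{-\eta y}b(\eta)$. Then $\chi\phi$ is bounded and $\mathcal L\phi=\omega(\eta)\phi$ with $\omega(\eta)>0$. Let $t,H\to\infty$, and use (7) for the region $Y\le1$. ∎

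## 3. The wave and the constant shift

We use Kato's inequality: for smooth $\psi$, we have $(\mathcal L\psi_+)_j\ge\mathbf 1_{\{\psi_j>0\}}(\mathcal L\psi)_j$ in distributions. The same holds for the adjoint $\mathcal L^*$. Since the coefficients are constant, mollification allows us to use such inequalities with mild solutions.

**Lemma 4.** There is a nonincreasing $C^2$ wave $\Phi>0$ of speed $v$ with $\Phi(-\infty)=1$. After multiplying $h$ by a positive constant, the function $\Psi=e^y\Phi/h$ satisfies

$$\Psi=\chi\cdot(y+\ell)+\Psi^\circ,\qquad|\Psi^\circ(y)|+|\partial_y\Psi^\circ(y)|\le Ce^{-\eta|y|}.$$

Moreover, $|\Phi'(y)|\le C\min\{1,(1+y_+)e^{-y}\}$.

*Proof.* For large $B$, put

$$\underline\Psi(z)=\mathbf 1_{\{z\ge B/2\}}\bigl(z-B+\ell+e^{-\eta z}b(\eta)\bigr)_+ .$$

This function vanishes near $z=B/2$ and is at most $z_+$. Where $\underline\Psi_j>0$,

$$\mathcal N_j(z,\underline\Psi)\le Cz^{1+\delta}e^{-\delta z}\le\omega(\eta)e^{-\eta z}b_j(\eta).$$

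By Kato's inequality, $\underline\Psi$ is a stationary subsolution of (3).

Let $\overline\Phi=1$ for $z\le0$, and $\overline\Phi=\min\{1,he^{-z}(z+\ell+B)\}$ for $z\ge0$. For large $B$, this function equals $1$ near $0$, is nonincreasing, and dominates $he^{-z}\underline\Psi$. By (4) and $g\ge0$, it is a stationary supersolution of (1) in the frame $z$.

In this frame, the solution started from $\overline\Phi$ therefore decreases in time to a nonincreasing stationary solution $\Phi$, with $he^{-z}\underline\Psi\le\Phi\le\overline\Phi$. It solves

$$\tfrac{a_j}2\Phi_j''+v\Phi_j'+(Q\Phi)_j+f_j(\Phi_j)=0 .$$

As $v>0$, the function $\Phi$ is $C^2$ with bounded derivative, including in the components with $a_j=0$.

The limit $\phi=\Phi(-\infty)>0$ solves $Q\phi+f(\phi)=0$. Averaging against the invariant law of $Q$ gives $f(\phi)=0$. Thus $Q\phi=0$, so $\phi$ is constant, and hence $\phi=1$.

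As $z\to\infty$, we have $\Psi=z+O(1)$ and $\mathcal L\Psi=O(e^{-\eta z})$. Write the latter as a first-order system with constant coefficients, whose unknowns are all the $\Psi_j$ and those $\Psi_j'$ with $a_j>0$. Its characteristic polynomial is proportional to $\det L(-\,\cdot)$. By Lemma 1 and $\omega(\varepsilon)\sim\varepsilon^2/2$, its only root on the imaginary axis is a double root at $0$. The corresponding solutions are $1$ and $z+\ell$.

Since $\Psi$ and $\Psi'$ grow at most linearly, variation of constants gives

$$\Psi=z+\ell+b_0+O(e^{-\eta z}),\qquad\Psi'=1+O(e^{-\eta z})$$

for some $b_0\in\mathbb R$. Replace $\Phi$ by $\Phi(\cdot-b_0)$ and $h$ by $e^{b_0}h$, which leaves $\mathcal L$ unchanged. The bounds for $y\le0$ follow from the boundedness of $\Phi$ and $\Phi'$. ∎

Now let $w$ solve (3) with admissible data, so that $\|w(0)\|_*<\infty$. Since $0\le w(t)\le P_tw(0)$ and $u\le1$, the norm $\|w(t)\|_*$ is locally bounded in $t$, and

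$$w\le C\min(1,e^z),\qquad0\le\mathcal N(z,w)\le C_1\min(1,e^{-\delta z})\,w\le Ce^{-\delta|z|}.\tag{8}$$

**Lemma 5.** Let $\mu_n(t)=M_n[w(t)]$. Then $\mu_0(t)\to0$ and $\mu_1(t)\to\mu_\infty\in(0,\infty)$. Along any sequence of admissible data decreasing pointwise to $0$, we have $\mu_\infty\to0$.

*Proof.* We have $\mu_n'=-M_n[\mathcal N(\cdot,w)]$, so $\mu_0$ is nonincreasing. Splitting the integral at $|z|=C\log t$ and using (8),

$$|\mu_1'(t)|\le C|\mu_0'(t)|\log t+Ct^{-2}\qquad(t\ge2).\tag{9}$$

Hence $|\mu_1(t)|\le C\log t$, and then $\int z_+\nu w(t)\,dz\le C\log t$ by (8).

Lemma 1 gives $\|w(2t)\|_\infty\le Ct^{-1/2}\mu_0(t)+Ce^{-ct}$. Split the integral defining $\mu_0(2t)$ at $z=\pm\epsilon\sqrt t$, with $\epsilon$ small and fixed. The middle part is bounded by this estimate, the right part by the first moment, and the left part by (8). We get

$$\mu_0(2t)\le\tfrac12\mu_0(t)+Ct^{-1/2}\log t .$$

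Iteration gives $\mu_0(t)\le Ct^{-1/2}\log t$. Summing (9) over dyadic intervals now shows that $\mu_1$ converges, with

$$|\mu_1(t)-\mu_\infty|\le Ct^{-1/2}\log^2t .$$

This constant depends on the data only through an upper bound for $\|w(0)\|_*$. For fixed $t$ we have $|\mu_1(t)|\le C_t\int(1+|z|)|w(0)|\,dz$. The last assertion of the lemma follows.

It remains to show that $\mu_\infty>0$. For large $B$, consider the row vector

$$\psi(z)=\mathbf 1_{\{z\ge B/2\}}\bigl((z-B)\nu+\nu'+e^{-\eta z}\nu(-\eta)\bigr)_+\le z_+\nu .$$

The operator $\mathcal L^*$ annihilates $(z-B)\nu+\nu'$ and multiplies $e^{-\eta z}\nu(-\eta)$ by $\omega(-\eta)>0$. As in Lemma 4, it follows that $\mathcal L^*\psi\ge C_1e^{-\delta z}\psi$. By (8), $\int\psi\,w(t)\,dz$ is then nondecreasing in $t$. It is positive at $t=1$, because $w(1)\ge e^{-C_1}P_1w(0)>0$ everywhere.

Finally, $\mu_1(t)=\int z_+\nu w(t)\,dz+o(1)$, since $\mu_0(t)\to0$ and $w\le Ce^z$. Thus $\mu_\infty>0$. ∎

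Replacing $u_0$ by $u_0(\cdot+x)$ multiplies $\mu_\infty$ by $e^{-x}$. We define $x_\infty$ by

$$e^{x_\infty}=\sqrt{2/\pi}\;\mu_\infty .\tag{10}$$

After a translation we may assume that $x_\infty=0$, that is, $\mu_\infty=\sqrt{\pi/2}$.

## 4. An approximate solution

From now on, $y=z-\gamma(t)$.

**Lemma 6.** There is a smooth real solution $V$ of $\partial_tV=\mathcal LV$ with the following properties. Put $\rho(t,y)=e^{-\gamma(t)}V(t,\gamma(t)+y)-(y+\ell)$. For large $t$ and all $y\ge0$,

$$|\rho|+|\partial_y\rho|\le Ct^{-1}(1+y)^3,\tag{11}$$

$$\rho=-\frac{y^3}{2t}+O\bigl(t^{-1}(1+y)^2+t^{-3/2}(1+y)^4\bigr),\tag{12}$$

$$|V(t,\gamma+y)|\le Ct^{-1}e^{-y/\sqrt t},\qquad\lim_{t\to\infty}tV(t,\gamma+s\sqrt t)=se^{-s^2/2}\quad(s>0).\tag{13}$$

*Proof.* Let $\Gamma$ consist of the two segments from $\varepsilon_0e^{-i\pi/3}$ to $0$ and from $0$ to $\varepsilon_0e^{i\pi/3}$, with $\varepsilon_0$ small. For real constants $A,D,D'$ to be chosen, set

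$$V(t,z)=\frac1{i\sqrt{2\pi}}\int_\Gamma S(\varepsilon)\,e^{-\varepsilon z+t\omega(\varepsilon)}\,b(\varepsilon)\,d\varepsilon,$$

$$S(\varepsilon)=\varepsilon\exp\bigl(A\varepsilon+(3\varepsilon+D\varepsilon^2+D'\varepsilon^3)\log\varepsilon\bigr),$$

with the principal logarithm. This is a superposition of solutions of the linear equation. It is real by conjugation symmetry.

*Step 1: expansion.* Put $\tau=t^{-1/2}$ and $\varepsilon=\tau\zeta$. Then $\gamma=3\log\tau-3\sqrt{2\pi}\,\tau-2\beta\tau^2\log\tau$. We have

$$S(\varepsilon)e^{-\varepsilon\gamma+t\omega(\varepsilon)}=\tau\zeta\,e^{\zeta^2/2}\,e^{\Xi},$$

where the terms of order $\tau\log\tau$ cancel and

$$\Xi=\tau p_1+\tau^2p_2+D\zeta^2\tau^2\log\tau+(D'\zeta^3+2\beta\zeta)\tau^3\log\tau+O\bigl(\tau^3(1+|\zeta|)^5\bigr),$$

$$p_1=\zeta(3\log\zeta+A+\omega_3\zeta^2),\qquad p_2=D\zeta^2\log\zeta+3\sqrt{2\pi}\,\zeta+\omega_4\zeta^4 .$$

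On the contour, $|e^{\zeta^2/2}|=e^{-|\zeta|^2/4}$. For small $\varepsilon_0$ and large $t$ we also have $|\Xi|\le C+|\zeta|^2/8$ there. This holds because $\log(S/\varepsilon)$ is bounded, $|\varepsilon\gamma|\le|\zeta|$, and $|t\omega-\zeta^2/2|\le C\varepsilon_0|\zeta|^2$.

We may therefore expand $e^\Xi$ under the integral. In each resulting term we extend the rays to infinity and rotate them to the imaginary axis. Write

$$\langle\phi\rangle=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\phi(i\xi)e^{-\xi^2/2}d\xi,\qquad d_n=\frac1{i\sqrt{2\pi}}\int_\Gamma\varepsilon^nS(\varepsilon)e^{-\varepsilon\gamma+t\omega(\varepsilon)}d\varepsilon .$$

The integral of the modulus of the integrand of $d_n$ is $O(\tau^{n+2})$, and

$$\begin{aligned}\tau^{-n-2}d_n=\Bigl\langle\zeta^{n+1}\bigl[1&+\tau p_1+\tau^2(p_2+\tfrac12p_1^2)+D\zeta^2\tau^2\log\tau\\&+(D'\zeta^3+2\beta\zeta+D\zeta^2p_1)\tau^3\log\tau\bigr]\Bigr\rangle+O(\tau^3).\end{aligned}\tag{14}$$

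*Step 2: choice of constants.* Odd powers of $\zeta$ have mean zero, while $\langle\zeta^2\rangle=-1$ and $\langle\zeta^4\rangle=3$. With $\psi_0$ the digamma function, let

$$l_n=\frac{\langle|\zeta|^n\log|\zeta|\rangle}{\langle|\zeta|^n\rangle}=\tfrac12\log2+\tfrac12\psi_0\bigl(\tfrac{n+1}2\bigr),\qquad\text{so that}\qquad l_3-l_2=\log2-\tfrac12 .$$

From $\log(i\xi)=\log|\xi|+\frac{i\pi}2\operatorname{sgn}\xi$ we get

$$\langle\zeta^2\log\zeta\rangle=-l_2,\qquad\langle\zeta^3\log\zeta\rangle=\sqrt{2\pi},$$

$$\langle\zeta^5\log\zeta\rangle=-4\sqrt{2\pi},\qquad\langle\zeta^3\log^2\zeta\rangle=2\sqrt{2\pi}\,l_3 .$$

Consequently,

$$\langle\zeta p_1\rangle=-3l_2-A+3\omega_3,\qquad\langle\zeta(p_2+\tfrac12p_1^2)\rangle=\sqrt{2\pi}\,(D-3+9l_3+3A-12\omega_3).$$

Both vanish for the choice

$$A=3\omega_3-3l_2,\qquad D=\tfrac{15}2-9\log2+3\omega_3=\tfrac23\beta .$$

Since $\langle\zeta^4\rangle\ne0$, we can then choose $D'$ so that the $\tau^3\log\tau$ term of (14) vanishes for $n=0$. Now (14) gives

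$$d_0=O(\tau^5),\qquad d_2=O(\tau^5),\qquad d_3=3\tau^5+O(\tau^6),$$

$$-d_1=\tau^3\bigl(1-3\sqrt{2\pi}\,\tau-3D\tau^2\log\tau+O(\tau^2)\bigr)=e^\gamma\bigl(1+O(\tau^2)\bigr).$$

The last equality is where the coefficients of $m(t)$ are used.

*Step 3: estimates.* On $\Gamma$ we have $|e^{-\varepsilon y}|\le1$ for $y\ge0$. Taylor's formula gives

$$e^{-\varepsilon y}b(\varepsilon)=\sum_{n<N}\varepsilon^ne_n(y)+O\bigl(|\varepsilon|^N(1+y)^N\bigr),$$

and the same remainder bound holds after applying $\partial_y$. Here $e_0=1$, $e_1=-(y+\ell)$, and $e_n$ is a polynomial with leading term $(-y)^n/n!$. Hence

$$V(t,\gamma+y)=\sum_{n<N}d_ne_n(y)+O\bigl(\tau^{N+2}(1+y)^N\bigr),$$

and likewise for $\partial_yV$. Taking $N=3$ gives (11), and taking $N=4$ gives (12).

For the bound in (13), replace the part of $\Gamma$ with $\operatorname{Re}\varepsilon<\tau$ by the vertical segment at $\operatorname{Re}\varepsilon=\tau$. On the new contour $|e^{-\varepsilon y}|\le e^{-\tau y}$, and the modulus of the remaining factors has integral $O(\tau^2)$. By dominated convergence, the limit in (13) is $\langle\zeta e^{-s\zeta}\rangle=se^{-s^2/2}$. ∎

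Fix $t_0$ so large that Lemma 6 applies and $\gamma$ is negative and decreasing on $[t_0,\infty)$. For $t\ge t_0$, define

$$W(t,z)=\chi(y)V(t,z)+e^{\gamma}\Psi^\circ(y),\qquad U=he^{-z}W=\Phi(y)+he^{-y}\chi(y)\rho(t,y).$$

**Lemma 7.** We have $|W|\le C\min(1,e^z)$ and $\|W(t_0)\|_*<\infty$. As $t\to\infty$, we have $M_0[W(t)]\to0$ and $M_1[W(t)]\to\sqrt{\pi/2}$. The residual $\mathcal R=\partial_tW-\mathcal LW+\mathcal N(z,W)$ satisfies

$$|\mathcal R|\le Ct^{-5/2}e^{-\eta|y|}.$$

*Proof.* The function $W$ is bounded by (13), and $U$ is bounded by (11). This gives the first bound. The statements about $\|W(t_0)\|_*$ and the moments follow from (13), Lemma 4 and $\int_0^\infty s^2e^{-s^2/2}ds=\sqrt{\pi/2}$.

Using $\partial_tV=\mathcal LV$, $\mathcal L\Psi=e^yg(\Phi)/h$ and (4), we compute

$$e^{-\gamma}\mathcal R=\dot\gamma\,\bigl(\Psi^\circ-\partial_y\Psi^\circ-\chi'\cdot(y+\ell+\rho)\bigr)-[\mathcal L,\chi]\rho+e^y\,\frac{g(U)-g(\Phi)}h .$$

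Here $\dot\gamma=O(1/t)$, and the commutator is a first-order operator supported in $0\le y\le1$. The last term is at most $C\max(|U|,|\Phi|)^\delta\chi|\rho|$. By Lemma 4 and (11), each term is $O(t^{-1}e^{-\eta|y|})$. Finally, $e^\gamma\le Ct^{-3/2}$. ∎

## 5. Proof of Theorem 1

Put $E=w-W$. In the mild sense,

$$\partial_tE=\mathcal LE+G,\qquad G=-KE-\mathcal R,\qquad K_j=\frac{g_j(u_j)-g_j(U_j)}{u_j-U_j}\in[0,C],$$

with $K_j=g_j'(U_j)$ when $u_j=U_j$. We record three facts.

1. By Lemmas 5 and 7 and the choice of translation, $M_0[E(t)]$ and $M_1[E(t)]$ tend to $0$.

2. We have $|E|\le C\min(1,e^z)$ and $|G|\le Ce^{-\eta|z|}$. Indeed, $KE=\mathcal N(z,w)-\mathcal N(z,W)$, and both terms are bounded as in (8). Also $t^{-5/2}e^{\eta|\gamma(t)|}$ is bounded.

3. There is $y_0\le0$ such that $K_j\ge r_j/2$ for $y\le y_0$. Indeed, for $y\le0$ we have $U=\Phi$. Convexity and $u\ge0$ then give $K_j\ge g_j(\Phi_j)/\Phi_j$, which tends to $r_j$ as $y\to-\infty$.

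Consider the statement

$$\mathrm H(p):\qquad|E(t,z)|\le Ct^{-p}(1+y_+)\quad\text{for all }t\ge t_0,\ z\in\mathbb R .$$

By fact 2, $\mathrm H(0)$ holds.

**Claim.** If $0\le p<5/2$, then $\mathrm H(p)$ implies $\mathrm H(p')$ with $p'=\min(p+\frac15,\frac52)$.

Since $E$ is bounded, it suffices to consider large $t$.

*Ahead of the front.* By $\mathrm H(p)$, Lemma 7 and fact 2,

$$|G(t,z)|\le C\min\bigl\{t^{-p}(\log t+|z|),\,e^{-\eta|z|}\bigr\}.$$

Splitting at $|z|=C\log t$ gives $\|G(t)\|_*\le Ct^{-p}\log^5t$. By fact 1, Lemma 2 applies with any $q\in(p-\frac1{20},p)\setminus\{2\}$. Also $|E(t,-z)|\le Ce^{-z}$. So for $z\ge t^{1/4}$,

$$|E(t,z)|\le Cz\,\bigl(t^{-q-1/4}\log t+t^{-5/2}\bigr)\le Czt^{-p'}.\tag{15}$$

As $z\le y$, this is $\mathrm H(p')$ in that region.

*Near and behind the front.* Fix $t$ and $z\le t^{1/4}$. Put $z_0=\gamma(t)+y_0$ and $H=t^{1/4}-z_0$, so that $t^{1/4}\le H\le Ct^{1/4}$.

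For $s\in[t/2,t]$ we have $0\le\gamma(s)-\gamma(t)\le C$. Fact 3, Lemma 7 and (15) therefore give, for all $z'$,

$$K_j(s,z')\ge\tfrac12r_j\mathbf 1_{\{z'\le z_0\}},\qquad|\mathcal R(s,z')|\le Ct^{-5/2}e^{-\eta|z'-z_0|},\qquad|E(s,t^{1/4})|\le Ct^{1/4-p'}.$$

Apply the Feynman–Kac formula to $\partial_tE=\mathcal LE-KE-\mathcal R$, stopping when the process reaches $t^{1/4}$ or has run for time $t/2$. Translate space by $z_0$, so that the process starts at $(z-z_0,j)$. We obtain

$$|E_j(t,z)|\le Ct^{1/4-p'}\,\mathbf P(T_H<T_\dagger)+C\,\mathbf P(T_H\wedge T_\dagger>t/2)+Ct^{-5/2}\,\mathbf E\int_0^{T_\dagger}e^{-\eta|Y_s|}ds .$$

By Lemma 3, this is at most

$$Ct^{-p'}(1+y_+)+Ce^{-c\sqrt t}+Ct^{-5/2}.$$

This proves the claim.

**Part (a).** Finitely many applications of the claim give $\mathrm H(5/2)$. Since $e^{-z}\le Ct^{3/2}e^{-y}$,

$$|u-U|\le Ct^{-1}(1+y_+)e^{-y}.\tag{16}$$

Together with (11), this proves (a).

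**Part (b), upper bound.** For each $j$ with $f_j\not\equiv0$, concavity gives $f_j'(1)<0$. Put $k_j=-f_j'(1)/2$, and choose $\epsilon>0$ such that $f_j'\le-k_j$ on $[1-\epsilon,1]$ for all $j$.

The solution $u$ dominates a solution with Heaviside data, which is nonincreasing in $x$. Applying (a) to that solution, we find $y_1$ such that both $u(t,m(t)+y)$ and $\Phi(y)$ are at least $1-\epsilon$ for $y\le y_1$ and large $t$. In this region, $\Delta(t,x)=u(t,x)-\Phi(x-m(t))$ solves

$$\partial_t\Delta_j=\tfrac{a_j}2\partial_x^2\Delta_j+(Q\Delta)_j-\tilde K_j\Delta_j+\dot\gamma\,\Phi_j',\qquad\tilde K_j\ge k_j .$$

For $y\ge y_1$, part (a) gives $|\Delta|\le C/t$.

The chain $J$ with generator $Q$ satisfies $\mathbb E\exp(-\int_0^sk_{J_{s'}}ds')\le Ce^{-cs}$, by irreducibility. Apply the Feynman–Kac formula, stopping on the curve $y=y_1$ or after time $t/2$. The boundary and source terms are $O(1/t)$, and the remaining term is $O(e^{-ct})$. So $|\Delta|\le C/t$ for $y\le y_1$ as well.

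**Part (b), lower bound.** Suppose that, along a sequence $t\to\infty$, there are $s_t$ with

$$\|u_j(t,m(t)+\cdot)-\Phi_j(\cdot+s_t)\|_\infty=o(1/t).$$

Since $\Phi_j$ is monotone, $C^1$ and nonconstant, $\|\Phi_j(\cdot+s)-\Phi_j\|_\infty\ge c\min(|s|,1)$. The upper bound therefore forces $s_t=O(1/t)$.

By (16) and the bound on $\Phi'$, for each fixed $y\ge1$ we get, along the sequence,

$$\limsup t\,|\rho_j(t,y)|\le C(1+y),$$

with $C$ independent of $y$. For large $y$ this contradicts (12). ∎

## 6. Proof of Theorem 2

We return to the original units. Let $u$ be the solution with $u_0=\mathbf 1_{(-\infty,0)}$, and let $x_*$ be its shift $x_\infty$. By (2), $u_j(t,x)=\mathbb P_j(R_t>x)$. Theorem 1 then shows that $vt-R_t\to\infty$ in probability.

We follow the argument of Lalley and Sellke [LS]. By (2) and the branching property,

$$\Pi_t(y)=\prod_k\bigl(1-\Phi_{J_k(t)}(y+vt-X_k(t))\bigr)$$

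is a bounded martingale with mean $1-\Phi_j(y)$. By the tail asymptotics of $\Phi$,

$$-\log\Pi_t(y)=(1+o(1))\,e^{-\theta y}Z_t,$$

where $o(1)$ tends to $0$ in probability. So $Z_t$ converges in probability to $Z=-\log\Pi_\infty(0)\in[0,\infty]$, and

$$\Pi_\infty(y)=\exp(-Ze^{-\theta y}),\qquad1-\Phi_j(y)=\mathbb E_j\exp(-Ze^{-\theta y}).\tag{17}$$

Letting $y\to\pm\infty$ shows that $0<Z<\infty$ almost surely.

**(a)** This follows from Theorem 1(b) and (17), with $C_*=e^{\theta x_*}$. Formula (17) also shows that $\Phi_j'<0$. Hence each quantile of $R_t$ equals $m(t)+\text{const}+O(1/t)$.

**(b)** Since $m(t)-m(t-s)\to vs$ as $t\to\infty$,

$$\mathbb P_j(R_t\le m(t)+x\mid\mathcal F_s)=\prod_k\bigl(1-u_{J_k(s)}(t-s,m(t)+x-X_k(s))\bigr)\longrightarrow\Pi_s(x-x_*).$$

Now let $s\to\infty$ and use (17).

**(c)** Let $\varphi\ge0$ be a nonzero continuous function with compact support on $\mathbb R\times I$. The data $1-e^{-\varphi(-x,j)}$ are admissible. Let $x_\varphi$ be their shift, and put $C(\varphi)=e^{\theta x_\varphi}$. By (2), Theorem 1(a) and (17),

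$$\mathbb E_j\,e^{-\int\varphi\,d\mathcal E_t}=1-\Phi_j(-x_\varphi)+O(1/t)=\mathbb E_j\,e^{-C(\varphi)Z}+O(1/t).$$

By (10) and the last assertion of Lemma 5, $C(s\varphi)\to0$ as $s\downarrow0$. The continuity theorem for Laplace functionals shows that $\mathcal E_t$ converges in law to a point process $\mathcal E$.

Choose $y_n$ with $n\Phi_j(y_n)=1$. The superposition of $n$ independent copies of $\mathcal E$, shifted by $-y_n$, has Laplace functional

$$\bigl(1-\Phi_j(y_n-x_\varphi)\bigr)^n\longrightarrow e^{-C(\varphi)}.$$

So $e^{-C(\varphi)}$ is the Laplace functional of a point process $\mathcal P$.

Translation invariance of (1) gives $C(\varphi(\cdot+x))=e^{\theta x}C(\varphi)$. This has two consequences. First, $\mathcal E$ has the law of $\mathcal P$ shifted by an independent copy of $\theta^{-1}\log Z$. Second, whenever $e^{\theta x_1}+e^{\theta x_2}=1$, the superposition of two independent copies of $\mathcal P$, shifted by $x_1$ and $x_2$, has the law of $\mathcal P$.

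By Maillard's theorem [M], a point process on $\mathbb R$ with the second property is a Poisson process of intensity proportional to $e^{-\theta x}dx$ with independent, identically distributed decorations. Applying this to the positions of $\mathcal P$ proves (c). ∎
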